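\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\conv}{conv}

\title{Unboundedness of polarized integral affine manifolds with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the compact, positive and polarized integral affine manifolds with singularities that model Calabi--Yau manifolds in the Gross--Siebert program.
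We show that the analogue of Yau's finiteness conjecture for these spaces fails in every dimension $d\geq 3$.
The $d$-sphere carries infinitely many such structures, and their affine Hodge numbers are unbounded.
For $d=3$ they are dual intersection complexes of projective toric log Calabi--Yau spaces, so the recent bound on Hodge numbers of Calabi--Yau threefolds does not extend to the affine Hodge numbers of such spaces.
We also show that these structures do not come from toric degenerations.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Yau's finiteness conjecture predicts that Calabi--Yau threefolds form finitely many families.
This article concerns its tropical counterpart.
A polarized toric degeneration of Calabi--Yau varieties has a dual intersection complex $(B,\cP,\varphi)$ \cite{GS06}, which consists of
\begin{itemize}
\item a compact integral affine manifold with singularities (IAMS) $B$,
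\item a decomposition $\cP$ of $B$ into lattice polytopes, with respect to which the monodromy is positive, and
\item a strictly convex multivalued piecewise linear function $\varphi$.
\end{itemize}
We call any such triple a \emph{positive polarized tropical manifold}; the definitions are recalled in Section~\ref{sc:iams}.
Let $\iota\colon B_0\hookrightarrow B$ be the smooth part, and let $\Lambda$ and $\check\Lambda$ be its local systems of integral tangent and cotangent vectors.
The dimensions of $H^1(B,\iota_*\Lambda_\bR)$ and $H^1(B,\iota_*\check\Lambda_\bR)$ are the affine versions of the Hodge numbers $h^{d-1,1}$ and $h^{1,1}$, where $d=\dim B$.
Yamamoto \cite{Yam} showed that the affine Hodge groups agree with the tropical cohomology groups of any tropical variety admitting a good tropical contraction onto $B$.

One may hope to approach Yau's conjecture by bounding these tropical manifolds.
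In dimension two, the Gauss--Bonnet formula and positivity allow at most $24$ singular points.
In dimension three, suppose that $(B,\cP)$ is \emph{simple} in the sense of \cite[Definition 1.60]{GS06}.
Then it comes from a toric degeneration \cite{GS11}, and its affine Hodge numbers are Hodge numbers of the general fiber \cite{GS10}.
These are uniformly bounded by a recent theorem of Xu \cite{Xu}.
Simplicity is restrictive, however: dual intersection complexes of toric degenerations often fail to be simple, whereas they are always positive.
We therefore ask whether positivity and a polarization are enough to give a bound.
The answer is no.

The construction goes as follows.
Let $b\leq c$ be positive integers satisfying the Markov equation
\begin{equation}\label{eq:markov}
1+b^2+c^2=3bc.
\end{equation}
The substitution $(b,c)\mapsto(c,3c-b)$ produces infinitely many solutions
\[
(1,1),\ (1,2),\ (2,5),\ (5,13),\ (13,34),\ \dots.
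\]
We take a tropical polynomial $F$ on $\bR^2$ whose monomials are the vertices and all interior lattice points of the triangle
\begin{equation}\label{eq:Q}
Q:=\conv\{(1,0),(0,1),(-b^2,-c^2)\}.
\end{equation}
Let $k$ be the anticanonical piecewise linear function on the fan of $\mathbb P^{d-1}$.
For a large integer $R$, we let $B$ be the boundary of the polytope
\begin{equation}\label{eq:Pi}
\Pi:=\{(x,y)\in\bR^2\times\bR^{d-1}\mid F(x)\leq R,\ F(x)+k(y)\leq R+1\}.
\end{equation}
Equation \eqref{eq:markov} allows us to straighten the three corners of $\{F\leq R\}$.
This gives an integral affine structure on $B$ whose discriminant contains copies of the tropical curve of $F$, and the genus of that curve tends to infinity.
The main result is the following.

\begin{theorem}\label{th:main}
For every $d\geq3$ and every solution $(b,c)$ of \eqref{eq:markov}, there is a positive polarized tropical manifold $(B,\cP,\varphi)$ such that $B$ is homeomorphic to $S^d$ and
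\[
\dim H^1(B,\iota_*\Lambda_\bR)\ \geq\ g(b,c):=\frac{3bc-b-c+1}{2}.
\]
\end{theorem}

The first values of $g(b,c)$ are $1,2,12,89,640$.
The last of these exceeds $491$, the largest Hodge number of a toric Calabi--Yau hypersurface of dimension three \cite{KrS}.

\begin{corollary}\label{cr:infinite}
Let $d\geq3$.
Neither $\dim H^1(B,\iota_*\Lambda_\bR)$ nor $\dim H^1(B,\iota_*\check\Lambda_\bR)$ is bounded on the class of positive polarized tropical manifolds homeomorphic to $S^d$.
In particular, the pairs $(B,\iota_*\Lambda)$ have infinitely many homeomorphism types.
\end{corollary}

The infinitude is therefore not caused by rescaling, subdividing $\cP$, changing $\varphi$, or deforming the affine structure with fixed monodromy.
The second result describes how close the examples come to algebraic geometry.

\begin{theorem}\label{th:realize}
Let $(B,\cP,\varphi)$ be the tropical manifold constructed for Theorem~\ref{th:main}.
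\begin{enumerate}
\item If $d=3$, then $(B,\cP)$ and its discrete Legendre transform are dual intersection complexes of projective positive toric log Calabi--Yau spaces over $\bC$.
\item If $d\geq3$ and $(b,c)\neq(1,1)$, then no dilate of $(B,\cP)$ by a positive integer is the dual intersection complex of a toric degeneration over $\bC$.
\end{enumerate}
\end{theorem}

By (2), the reconstruction theorem of \cite{GS11} does not extend to all compact positive polarized tropical manifolds in any dimension $d\geq3$.
For $d=3$, the examples are quasi-simple in the sense of \cite{Yam} outside at most twelve points (Example~\ref{eg:three}).

These results do not decide Yau's conjecture itself, and they leave open whether \emph{simple} tropical manifolds have finitely many types.
They show that a tropical proof of finiteness must use more than positivity and a polarization.

Hashimoto and Sano \cite{HS} obtained non-K\"ahler Calabi--Yau threefolds with unbounded second Betti number by smoothing non-projective normal crossing varieties.
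Lee \cite{Lee} identifies the main difficulty in that method as keeping projectivity together with $d$-semistability.
Our central fibers are projective and have a log smooth structure away from codimension two, and it is the smoothing that fails.

Several ingredients are known.
Affine structures on boundaries of polytopes, given by projections at the vertices, are due to Haase--Zharkov \cite{HZ} and Gross \cite{Gr}.
The triangles \eqref{eq:Q} belong to the toric degenerations of $\mathbb P^2$ \cite{HP}.
The straightening of corners is Symington's nodal trade \cite{Sym}, which Vianna \cite{Via} used for the same triangles.
The obstruction in Theorem~\ref{th:realize}(2) is a form of the $s$-rule for brane webs \cite{BBT}, and is related to the conditions on log singularities studied by Corti and Ruddat \cite{CR}.
The point of this article is that positivity and polarizations do not detect this obstruction, so that the genus of the discriminant can be made arbitrarily large.

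Section~\ref{sc:iams} contains the definitions and a criterion for positivity.
In Section~\ref{sc:construction}, we construct $(B,\cP,\varphi)$.
Theorem~\ref{th:main} and Corollary~\ref{cr:infinite} are proved in Section~\ref{sc:main}, and Theorem~\ref{th:realize} in Section~\ref{sc:realize}.
Section~\ref{sc:lemma} contains a lemma on deformations that is used in Section~\ref{sc:realize}.

\section{Integral affine manifolds with singularities}\label{sc:iams}

\subsection{Tropical manifolds}

We express the fan structures of \cite[Section 1]{GS06} and \cite[Section 1.1]{GS11} in terms of their affine functions.
Let $\cP$ be a finite complex of lattice polytopes whose support $B$ is a closed topological manifold of dimension $d$.
We write $\St(\tau)$ for the open star of a cell $\tau$.
A continuous function is \emph{cellwise integral affine} if it is affine with integral differential on each cell.

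A \emph{chart} at a vertex $v$ is a $d$-tuple of cellwise integral affine functions on $\St(v)$ with two properties.
It maps a neighborhood of $v$ homeomorphically onto an open subset of $\bR^d$, and its differentials form a basis of the cotangent lattice of each maximal cell containing $v$.
Let $A_v$ be the group generated by these functions and the real constants.
Restriction identifies $A_v$ with the group of all integral affine functions on any maximal cell containing $v$.
For a cell $\tau\ni v$, let $A_v^\tau$ consist of the restrictions to $\St(\tau)$ of those elements of $A_v$ that are constant on $\tau$.

\begin{definition}
The pair $(B,\cP)$, with a chart at each vertex, is a \emph{tropical manifold} if $A^\tau:=A^\tau_v$ is independent of the vertex $v\in\tau$ for every cell $\tau$.
\end{definition}

This is the sense in which the term is used in \cite{GS11}.
The functions in $A^\tau$ map the cells containing $\tau$ to the cones of a complete fan $\Sigma_\tau$.
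The charts and the interiors of the maximal cells define an integral affine structure on $B_0:=B\setminus\Gamma$.
Here $\Gamma$ is the union of those simplices of the barycentric subdivision that contain neither a vertex of $\cP$ nor the barycenter of a maximal cell.

\begin{lemma}\label{lm:edges}
Suppose that the endpoints $v,v'$ of every edge $\omega$ can be ordered so that $A^\omega_v\subset A^\omega_{v'}$.
Then $(B,\cP)$ is a tropical manifold.
\end{lemma}
\begin{proof}
Both groups restrict isomorphically onto the same group of functions on a maximal cell containing $\omega$, so the inclusion is an equality.
Hence $A^\tau_v=A^\tau_{v'}$ whenever $[v,v']$ is an edge of $\tau$.
The claim follows because the edge graph of $\tau$ is connected.
\end{proof}

\subsection{Positivity and polarizations}

Let $\rho=\sigma_+\cap\sigma_-$ be a cell of codimension one, which we call a \emph{wall}, and let $v\in\rho$ be a vertex.
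Let $\delta_\rho\in A_v$ be the function with primitive differential that vanishes on $\rho$ and is positive in the interior of $\sigma_+$.
If $\phi$ is cellwise integral affine and $\phi_\pm\in A_v$ agree with $\phi$ on $\sigma_\pm$, then $\phi_+-\phi_-=\kappa\delta_\rho$ for an integer $\kappa$.
We call $\kappa$ the \emph{kink} of $\phi$ along $\rho$ in the chart at $v$.

Let $\omega=[v_+,v_-]$ be an edge of $\rho$, and let $d_\omega$ be its primitive tangent vector pointing to $v_-$.
Parallel transport along the loop through $v_+,\sigma_+,v_-,\sigma_-$, in this order, is
\[
n\longmapsto n+\kappa_{\omega\rho}\,d\delta_\rho(n)\,d_\omega
\]
for an integer $\kappa_{\omega\rho}$ \cite[Section 1.5]{GS06}.

\begin{definition}
A tropical manifold is \emph{positive} if all $\kappa_{\omega\rho}$ are non-negative.
A \emph{polarization} is a family $\varphi=(\varphi_v)$ of cellwise integral affine functions on the stars of the vertices such that, for each wall $\rho$, the kink of $\varphi_v$ along $\rho$ is positive and independent of $v\in\rho$.
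\end{definition}

Choose $z_\pm\in A_{v_\pm}$ having slope one along $\omega$ in the direction of $v_\pm$, and set
\begin{equation}\label{eq:psi}
\psi_\omega:=z_++z_-\quad\text{on }\St(\omega).
\end{equation}
This function is constant on $\omega$.
It is therefore a piecewise linear function on $\Sigma_\omega$, well defined modulo $A^\omega$.

\begin{lemma}\label{lm:positive}
The kink of $\psi_\omega$ along $\rho$ is $\kappa_{\omega\rho}$.
Hence $(B,\cP)$ is positive if and only if every $\psi_\omega$ is convex on $\Sigma_\omega$.
\end{lemma}
\begin{proof}
Let $\psi_\pm\in A^\omega$ agree with $\psi_\omega$ on $\sigma_\pm$.
Transporting $n$ along the loop does not change its pairings with the differentials of $A^\omega$.
On arrival at $v_-$, its pairing with $dz_-$ is $d\psi_+(n)-dz_+(n)$.
On return to $v_+$, its pairing with $dz_+$ is $dz_+(n)-d(\psi_+-\psi_-)(n)$.
Since $dz_+(d_\omega)=-1$, the transported vector is $n+d(\psi_+-\psi_-)(n)\,d_\omega$.
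\end{proof}

\subsection{Radiance obstructions}\label{sc:radiance}

The translational part of the affine holonomy of $B_0$ is a cocycle for its linear part.
Its class $c_B\in H^1(B_0,\Lambda_\bR)$ is the \emph{radiance obstruction} \cite{GH}.
For a tropical manifold, this class lies in the subspace $H^1(B,\iota_*\Lambda_\bR)\subset H^1(B_0,\Lambda_\bR)$ by \cite[Proposition 1.29, Remark 1.30]{GS06}.

\subsection{Toric degenerations}\label{sc:toric}

Let $\cX$ be a toric degeneration over $\bC$ with parameter $t$, central fiber $X_0$, and dual intersection complex $(B,\cP)$.
We use two facts from \cite[Sections 3.3 and 4]{GS06}.
\begin{enumerate}
\item[(T1)] Each cell $\tau$ gives a toric stratum $X_\tau\subset X_0$ with fan $\Sigma_\tau$.
Let $U_\tau$ be the affine toric variety of the cone over $\tau\times\{1\}$, with $t$ the monomial given by the height.
Near any point of the open orbit of $X_\tau$, the space $X_0$ is isomorphic to $\{t=0\}\subset U_\tau\times\bC^{d-\dim\tau}$.
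Near a general such point, $\cX$ is formally isomorphic to $U_\tau\times\bC^{d-\dim\tau}$.
\item[(T2)] If $\omega$ is an edge of lattice length $l$, then $\cX$ has local equations $xy=t^l\Phi$ along the open orbit of $X_\omega$.
Let $Z_\omega\subset X_\omega$ be the closure of the zero divisor of $\Phi$ on this orbit.
It is cut out by a section $f_\omega$ of the line bundle associated with $\psi_\omega$, and it contains no toric stratum.
Thus the Newton polytope of $f_\omega$ is the polytope of $\psi_\omega$.
\end{enumerate}

\section{Tropical manifolds associated with Markov triples}\label{sc:construction}

We fix $d\geq3$ and a solution $(b,c)$ of \eqref{eq:markov}.

\subsection{The triangle $Q$}

We regard elements of $M:=(\bZ^2)^*$ as linear functions on $\bR^2$.
The index $i$ runs over $\bZ/3\bZ$.
We use the following data:
\[
\begin{array}{c|cccccc}
i&m_i\in M&e_i\in M&u_i\in\bZ^2&r_i&q_i&T_i\\ \hline
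1&(1,0)&(-1,1)&(1,1)&1&0&1\\
2&(0,1)&(-b,\ b-3c)&(b-3c,\ b)&b&-3c&1\\
3&(-b^2,-c^2)&(3b-c,\ c)&(c,\ c-3b)&c&3b&1+3bc
\end{array}
\]
From \eqref{eq:markov} one obtains
\begin{gather}
m_{i+1}-m_i=r_ie_i,\qquad \det(m_i,e_i)=\det(m_{i+1},e_i)=r_i,\label{eq:me}\\
e_i(u_i)=0,\qquad m_i(u_i)=m_{i+1}(u_i)=r_i,\qquad T_{i+1}=T_i-r_iq_i.\label{eq:uT}
\end{gather}
The vectors $e_i$ and $u_i$ are primitive.
Indeed, a prime dividing $b$ and $3c-b$ divides both $3c$ and $b(3c-b)=1+c^2$.
It must then be $3$, which never divides $1+c^2$.
The case $i=3$ is symmetric.

The triangle $Q=\conv\{m_1,m_2,m_3\}$ contains $0$ in its interior, since $b^2m_1+c^2m_2+m_3=0$.
Its area is $3bc/2$, and it has $1+b+c$ lattice points on its boundary.
By Pick's formula, it has $g:=g(b,c)$ interior lattice points.

Set $h:=\max(m_1,m_2,m_3)$ and $C_i:=\{h=m_i\}$.
The cones $C_i$ and $C_{i+1}$ meet along $\bR_{\geq0}u_i$, with $e_i\leq0$ on $C_i$ and $e_i\geq0$ on $C_{i+1}$.
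We define a function $\theta_i$ on $C_i\cup C_{i+1}$ by
\begin{equation}\label{eq:theta}
e_i=r_i\theta_i+q_ih.
\end{equation}

\begin{lemma}\label{lm:theta}
The following hold:
\begin{enumerate}
\item The map $(h,\theta_i)$ is injective on $C_i\cup C_{i+1}$, and on each of the two cones it is given by a basis of $M$.
\item On $C_i$ one has $\theta_i-\theta_{i-1}=-\lambda_ih$, where $(\lambda_1,\lambda_2,\lambda_3):=(0,0,9)$.
\item Let $\ell\in M$ satisfy $\ell(u_i)=1$, and write $\ell=\alpha\theta_i+\beta h$ on $C_i$ with $\alpha,\beta\in\bZ$.
Then $\alpha\theta_i+\beta h=\ell+\max(0,e_i)$ on $C_i\cup C_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $C_1$ and $C_2$, every $\theta_i$ that is defined equals $(-1,1)$.
On $C_3$ one has $\theta_2=(-1,1)+3ce_2$ and $\theta_3=(-1,1)+3be_3$.
Thus the $\theta_i$ are integral, and (2) follows from
\[
3be_3-3ce_2=(9b^2,9c^2)=-9m_3.
\]
By \eqref{eq:me} and \eqref{eq:theta}, we have $\det(h,\theta_i)=1$ on both $C_i$ and $C_{i+1}$.
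The sign of $r_i\theta_i+q_ih$ distinguishes the two cones, so (1) holds.

On passing from $C_i$ to $C_{i+1}$, the linear piece of $h$ changes by $r_ie_i$, and that of $\theta_i$ changes by $-q_ie_i$.
Since $h(u_i)=r_i$ and $\theta_i(u_i)=-q_i$, the linear piece of $\alpha\theta_i+\beta h$ changes by $\ell(u_i)e_i=e_i$.
This proves (3).
\end{proof}

\subsection{A tropical curve of genus $g$}\label{sc:curve}

Let $\mathcal A\subset M$ consist of $m_1,m_2,m_3$ and the $g$ interior lattice points of $Q$.
We choose rational numbers $(a_m)_{m\in\mathcal A}$ such that
\[
F(x):=\max_{m\in\mathcal A}\,\bigl(m(x)+a_m\bigr)
\]
induces a triangulation $\cT$ of $Q$ whose vertex set is all of $\mathcal A$.
A small generic perturbation of a strictly concave function has this property.
After subtracting an affine function and multiplying by a positive integer, we may assume that
\begin{equation}\label{eq:normal}
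a_{m_1}=a_{m_2}=a_{m_3}=0,
\end{equation}
that all $a_m$ are integers, and that all vertices of the corner locus of $F$ lie in $\bZ^2$.

The corner locus has three unbounded edges $x_i+\bR_{\geq0}u_i$, where $x_i\in\bR u_i$.
Its three unbounded complementary regions are those where $F=m_i$, and on them $F=h$.
We take a multiple $R$ of $bc$ that is larger than the value of $F$ at every vertex of the corner locus.
Then
\[
S:=\{F\leq R\}=\{h\leq R\}
\]
is the lattice triangle with vertices $p_i:=(R/r_i)u_i$.
The polygons $D_m:=\{x\in S\mid F(x)=m(x)+a_m\}$ form a lattice subdivision $\cS$ of $S$.
Its vertices are the $p_i$ and the vertices of the corner locus; we call the latter \emph{inner}.
The polygon $D_i:=D_{m_i}$ lies in $C_i$ and meets $\partial S$ in $[p_{i-1},p_i]$.
Along this segment, $\theta_{i-1}$ and $\theta_i$ have slope one in the direction of $p_i$, because $e_i$ increases to $0$ in that direction.

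\begin{lemma}\label{lm:thin}
The triangle of $\cT$ containing $[m_i,m_{i+1}]$ has lattice height one over this edge.
Every triangle of $\cT$ that contains no edge of $Q$ is unimodular.
\end{lemma}
\begin{proof}
Every interior lattice point of $Q$ is a vertex of $\cT$, and there is at least one such point.
So a triangle of the first kind contains no lattice points except its apex and those on $[m_i,m_{i+1}]$.
A triangle of the second kind contains only its vertices.
Pick's formula gives both claims.
\end{proof}

\subsection{The sphere and its charts}

We identify $\bR^{d-1}$ with $\bR^d/\bR(1,\dots,1)$, and let $\ve_1,\dots,\ve_d$ be the images of the standard basis, which generate its lattice.
Every point is uniquely written as $y=\sum_jy_j\ve_j$ with $\min_jy_j=0$.
For $J\subsetneq\{1,\dots,d\}$, let $K_J$ be the cone generated by $\{\ve_j\}_{j\in J}$.
These cones form the fan of $\mathbb P^{d-1}$.
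The function
\[
k(y):=\sum_jy_j=\max_\alpha\sum_j(y_j-y_\alpha)
\]
is convex and has kink $d$ along every wall of this fan.

Let $M_J$ be the lattice of integral linear forms vanishing on $K_J$.
It is generated by the forms $y_\beta-y_\alpha$ with $\alpha,\beta\notin J$.
We abbreviate $M_{\{j\}}$ and $M_{\{j,l\}}$ to $M_j$ and $M_{jl}$.
On the union of the cones containing $K_J$, one has
\begin{equation}\label{eq:yconvex}
y_\beta=\max_{\alpha\notin J}\,(y_\beta-y_\alpha)\qquad(\beta\notin J).
\end{equation}
Choosing any $\alpha\neq j$ in the first formula and any $\alpha\neq j,l$ in the second, we set
\begin{align}
k_j&:=k+(y_\alpha-y_j)=y_\alpha+\textstyle\sum_{\beta\neq j}y_\beta,\label{eq:kj}\\
k_{jl}&:=k+(y_\alpha-y_j)+(y_\alpha-y_l)=2y_\alpha+\textstyle\sum_{\beta\neq j,l}y_\beta.\label{eq:kjl}
\end{align}
By \eqref{eq:yconvex}, $k_j$ is a convex function of the forms in $M_j$ on the cones containing $\ve_j$.
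Likewise, $k_{jl}$ is a convex function of the forms in $M_{jl}$ on the cones containing $\ve_j$ and $\ve_l$.

Let $B$ be the boundary of the polytope $\Pi$ of \eqref{eq:Pi}.
It is homeomorphic to $S^d$.
We set $s:=R-F(x)$.
Then $B$ is defined by $\min(s,\,s+1-k)=0$, that is, by
\begin{equation}\label{eq:s}
s=\max(0,k-1).
\end{equation}
The subdivision $\cS$ and the fan induce a decomposition $\cP$ of $B$ with two kinds of cells:
\begin{itemize}
\item $\sigma*J:=\{(x,y)\in\sigma\times K_J\mid k(y)=1+s(x)\}$ for $\sigma\in\cS$ and $J\neq\emptyset$;
\item $\sigma\times P_J$ for a cell $\sigma\subset\partial S$ and any $J$, where $P_J:=K_J\cap\{k\leq1\}$.
\end{itemize}
Their dimensions are $\dim\sigma+|J|-1$ and $\dim\sigma+|J|$, respectively.
The vertices are the points $v_{x,j}:=(x,(1+s(x))\ve_j)$, for vertices $x$ of $\cS$, and the points $(p_i,0)$.
All of them are lattice points.
We define $A_v$ by the following generators, together with the constants:
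\begin{equation}\label{eq:charts}
\begin{array}{c|l|l}
\text{type}&\text{vertex }v&\text{generators of }A_v\\ \hline
\mathrm{I}&v_{x,j},\ x\text{ inner}&M,\ M_j\\
\mathrm{II}&v_{p_i,j}=(p_i,\ve_j)&\theta_i,\ k,\ M_j\\
\mathrm{III}&(p_i,0)&\theta_i,\ M_\emptyset
\end{array}
\end{equation}

\begin{lemma}
These functions define charts.
\end{lemma}
\begin{proof}
On the union of the cones containing $\ve_j$, the function $k$ and a basis of $M_j$ form a coordinate system that is unimodular on each cone.
By Lemma~\ref{lm:theta}(1), the same holds for $(s,\theta_i)$ on $D_i\cup D_{i+1}$.
In these coordinates, $B$ is the graph of a cellwise integral affine function of the listed generators.
It is given by $k=R+1-F(x)$ for type I, by \eqref{eq:s} for type II, and by $s=0$ for type III.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{pr:positive}
The pair $(B,\cP)$ with the charts \eqref{eq:charts} is a positive tropical manifold.
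Its edges, the groups $A^\omega$, and the functions $\psi_\omega$ are as follows, where $x,x'$ denote inner vertices.
\[
\begin{array}{c|l|l|l}
&\omega&\text{generators of }A^\omega&\psi_\omega\\ \hline
1&[x,x']*\{j\}&M\cap(x'-x)^\perp,\ M_j&0\\
2&[x_i,p_i]*\{j\}&e_i,\ M_j&\max(0,e_i)\\
3&\{x\}*\{j,l\}&M,\ M_{jl}&F+k_{jl}\\
4&\{p_i\}*\{j,l\}&\theta_i,\ k,\ M_{jl}&k_{jl}\\
5&[p_{i-1},p_i]*\{j\}&k,\ M_j&\lambda_i\max(0,k-1)\\
6&\{p_i\}\times[0,\ve_j]&\theta_i,\ M_j&k_j\\
7&[p_{i-1},p_i]\times\{0\}&M_\emptyset&0
\end{array}
\]
\end{proposition}
\begin{proof}
In every row except the second, one reads off from \eqref{eq:charts} that both endpoints give the stated group.
In the second row, the endpoint of type I gives the stated group.
On $\St(\omega)$ we have $h=F=R+1-k$, so \eqref{eq:theta} becomes
\begin{equation}\label{eq:eII}
e_i=r_i\theta_i+q_i(R+1-k).
\end{equation}
Thus $e_i$ is also affine in the chart at the endpoint of type II.
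By Lemma~\ref{lm:edges}, $(B,\cP)$ is a tropical manifold.

We now compute \eqref{eq:psi} modulo $A^\omega$.
In row 1, the two charts consist of the same functions, so $\psi_\omega=0$.
In row 2, we use the notation of Lemma~\ref{lm:theta}(3).
We take $-\ell$ at the endpoint of type I and $\alpha\theta_i+\beta(R+1-k)$ at the other endpoint.
Their sum is $\max(0,e_i)$.

In rows 3 and 4, we take $y_\alpha-y_l\in M_j$ and $y_\alpha-y_j\in M_l$, whose sum is $k_{jl}-k$ by \eqref{eq:kjl}.
In row 3 we have $-k=F-R-1$, and in row 4 we have $k\in A^\omega$.

In rows 5 and 7, we take $\theta_i$ and $-\theta_{i-1}$.
By Lemma~\ref{lm:theta}(2), their sum is $-\lambda_ih=\lambda_i(s-R)$.
Here $s$ is given by \eqref{eq:s}, and it vanishes on $\St(\omega)$ in row 7.
In row 6, we take $k$ and $y_\alpha-y_j$, whose sum is $k_j$.

Each function in the last column is convex in the coordinates of the third column.
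Lemma~\ref{lm:positive} gives positivity.
\end{proof}

\subsection{A polarization}

\begin{proposition}\label{pr:polarization}
The following functions form a polarization $\varphi$ of $(B,\cP)$:
\[
\varphi_v:=
\begin{cases}
F+k_j&v=v_{x,j}\text{ of type I},\\
r_i\max(0,e_i)+k_j+T_is&v=(p_i,\ve_j),\\
r_i\max(0,e_i)+k&v=(p_i,0).
\end{cases}
\]
\end{proposition}
\begin{proof}
There are four kinds of walls.

First, let $\rho=\sigma*J$, where $|J|=d-1$ and $\sigma$ is an edge not contained in $\partial S$.
At a vertex of type I, the kink is the lattice length of the edge of $\cT$ dual to $\sigma$.
A vertex of type II occurs only if $\sigma=[x_i,p_i]$, and then this length is $r_i$.
On both sides of such a wall, $s=k-1$ and \eqref{eq:eII} hold.
So the kink at a vertex of type II is also $r_i$.

Second, let $\rho=\{p_i\}\times P_J$ with $|J|=d-1$.
On both sides we have $s=0$ and $e_i=r_i\theta_i+q_iR$.
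The kink is $r_i^2$ at every vertex.

Third, suppose that $\rho$ lies over a wall $K_J$ of the fan, so that $|J|=d-2$.
The terms of $\varphi_v$ depending on $x$ are given by a single element of $A_v$ on both sides.
Since $k_j-k$ is linear in $y$, the kink is $d$ at every vertex.

Finally, let $\rho=[p_{i-1},p_i]*J$ with $|J|=d-1$.
It separates $D_i*J$ from $[p_{i-1},p_i]\times P_J$, and $\delta_\rho=k-1$.
By \eqref{eq:s}, the function $s$ has kink one.
On both cells we have $e_i\leq0\leq e_{i-1}$.
At a vertex over $p_i$, the kink is therefore $T_i$.
At a vertex over $p_{i-1}$, we use
\[
r_{i-1}e_{i-1}=r_{i-1}^2\theta_{i-1}+r_{i-1}q_{i-1}(R-s).
\]
The kink is then $T_{i-1}-r_{i-1}q_{i-1}$, which equals $T_i$ by \eqref{eq:uT}.

All these kinks are positive.
\end{proof}

\begin{example}\label{eg:three}
Let $d=3$.
Then $k_{jl}=0$ on the cone where it is used, and $k_j$ has kink $3$.
By Proposition~\ref{pr:positive}, the part of $\Gamma$ with non-trivial monodromy consists of the following pieces.
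\begin{itemize}
\item Row 2 gives three circles of multiplicity one, one for each $i$.
\item Row 3 gives three copies of the tropical curve of $F$, one for each pair $\{j,l\}$.
The legs of each copy have multiplicities $1,b,c$ and end on these three circles.
\item Row 5 gives one circle of multiplicity $9$, and row 6 gives three circles of multiplicity $3$.
\end{itemize}
At each end of a leg of multiplicity $r_i$, the three branches have multiplicities $r_i,1,1$.
By Lemma~\ref{lm:thin}, all other vertices of the discriminant are simple.
Hence $B$ is quasi-simple in the sense of \cite{Yam} away from the endpoints of the legs with $r_i>1$.
There are at most twelve such points.
\end{example}

\section{Proof of Theorem~\ref{th:main}}\label{sc:main}

By Propositions~\ref{pr:positive} and~\ref{pr:polarization}, it remains to bound the cohomology from below.
We do this by varying $F$ and comparing radiance obstructions.

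The vectors $a=(a_m)$ that satisfy \eqref{eq:normal} and induce $\cT$ form a non-empty open cone in $\bR^g$.
We choose linearly independent vectors $a^1,\dots,a^g$ in this cone, and an integer $R$, satisfying the requirements of Section~\ref{sc:curve}.
The resulting complexes $\cP$ are combinatorially isomorphic.
Corresponding cells are parallel, and the functions in \eqref{eq:charts} have the same differentials on them.
The isomorphisms of barycentric subdivisions therefore identify the triples $(B,\Gamma,\Lambda)$.
By Section~\ref{sc:radiance}, we obtain radiance obstructions
\[
c(a^1),\dots,c(a^g)\in H^1(B,\iota_*\Lambda_\bR).
\]
We show that they are linearly independent.

Fix distinct indices $j,l,\alpha$, and let $J$ be the complement of $\{\alpha\}$.
Let $G_j\subset B_0$ be the graph formed by the segments that join the barycenter of $D_m*J$ to $v_{x,j}$, for all $m\in\mathcal A$ and all inner vertices $x$ of $D_m$.
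It is the incidence graph of the vertices and triangles of $\cT$, so it is connected.
Define $G_l$ in the same way, and put $G:=G_j\cup G_l$.

Set $z:=y_\alpha-y_l$ and $z':=y_\alpha-y_j$.
The functions in $M\oplus M_{jl}$ are affine along all of $G$.
Together with $z$ they give affine coordinates along $G_j$, and together with $z'$ they give affine coordinates along $G_l$.
On $D_m*J$, equation \eqref{eq:kjl} gives
\[
z+z'=m(x)+a_m+k_{jl}-R-1,
\]
where $k_{jl}$ restricts to an element of $M_{jl}$ that does not depend on $m$.
So the affine holonomy of any loop in $G$ fixes $M\oplus M_{jl}$ and adds an affine function of $x$ to $z$.
Let $\gamma_m$ be a loop that goes from $D_{m_1}*J$ to $D_m*J$ in $G_j$ and returns in $G_l$.
Continuation along $\gamma_m$ sends $z$ to
\begin{equation}\label{eq:holonomy}
z+(m-m_1)(x)+a_m.
\end{equation}

Suppose that $\sum_\nu t_\nu c(a^\nu)=0$, and put $a:=\sum_\nu t_\nu a^\nu$.
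We restrict this relation to $G$.
By \eqref{eq:holonomy}, the corresponding cocycle has the value $a_m\,\partial/\partial z$ on $\gamma_m$, up to an overall sign.
The value of a coboundary on $\gamma_m$ is $(m-m_1)(\xi)\,\partial/\partial z$ for some $\xi\in\bR^2$ independent of $m$.
Hence there is $\xi$ with
\[
a_m=(m-m_1)(\xi)\qquad\text{for all }m\in\mathcal A.
\]
Taking $m=m_2,m_3$ and using \eqref{eq:normal}, we get $\xi=0$.
Thus $a=0$, and all $t_\nu$ vanish.
This proves Theorem~\ref{th:main}.

\begin{proof}[Proof of Corollary~\ref{cr:infinite}]
The numbers $g(b,c)$ are unbounded.
The discrete Legendre transform of $(B,\cP,\varphi)$ is a positive polarized tropical manifold with the same underlying topological space, and it exchanges $\Lambda$ and $\check\Lambda$ \cite[Sections 1.4 and 1.5]{GS06}.
This gives the statement for $\check\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{th:realize}}\label{sc:realize}

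\subsection{Log structures in dimension three}

The following argument applies to any positive polarized tropical manifold of dimension three, hence to $B$ and to its Legendre transform.
Let $X_0$ be the space associated with $(B,\cP)$ and trivial gluing data.
The polarization makes it projective \cite[Section 2.3]{GS06}.

We use the description of log structures in \cite[Theorems 3.22 and 3.27]{GS06}.
Suppose that for each edge $\omega$ we are given a Laurent polynomial $f_\omega$ whose Newton polytope is the polytope $\Delta_\omega$ of $\psi_\omega$.
For a maximal cell $\sigma\supset\omega$, let $f_{\omega,\sigma}$ be $f_\omega$ divided by the monomial at the vertex of $\Delta_\omega$ corresponding to $\sigma$.
These data make $X_0$ a positive toric log Calabi--Yau space, provided that
\begin{equation}\label{eq:log}
\sum_{\omega\subset\tau}d_\omega\otimes f_{\omega,\sigma}|_{X_\tau}=0
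\quad\text{in }\Lambda_\tau\otimes\bC(X_\tau)^\times
\end{equation}
for every $2$-cell $\tau\subset\sigma$.
Here $\Lambda_\tau$ is the tangent lattice of $\tau$, and the edges of $\tau$ are oriented cyclically.

Each $\Delta_\omega$ has dimension at most two.
We choose $f_\omega$ so that its coefficients at the vertices are $1$ and its coefficients along each edge of length $\kappa$ are the binomial coefficients $\binom{\kappa}{0},\dots,\binom{\kappa}{\kappa}$.
Then
\[
f_{\omega,\sigma}|_{X_\tau}=(1+\zeta)^{\kappa_{\omega\tau}},
\]
where $\zeta$ is the toric coordinate on $X_\tau\cong\mathbb P^1$ vanishing at $X_\sigma$.
So \eqref{eq:log} reduces to $\sum_{\omega\subset\tau}\kappa_{\omega\tau}d_\omega=0$.
This holds because the loops defining $\kappa_{\omega\tau}$ for the successive edges of $\tau$ compose to the trivial loop.
This proves Theorem~\ref{th:realize}(1).

\subsection{Non-existence of toric degenerations}

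Let $(b,c)\neq(1,1)$, so that $r_3=c\geq2$.
Suppose that a toric degeneration has dual intersection complex $(B,\cP)$.
For distinct indices $j,l$, consider the cells
\[
\tau:=[x_3,p_3]*\{j,l\},\qquad \omega:=\{x_3\}*\{j,l\},\qquad\omega':=[x_3,p_3]*\{j\}.
\]
Write $p_3-x_3=\nu u_3$.
The vectors $(0,\ve_l-\ve_j)$ and $(u_3,-c\,\ve_j)$ form a basis of $\Lambda_\tau$.
In this basis, and with origin $v_{x_3,j}$, we have
\[
\tau=\conv\{(0,0),\ (1+c\nu,0),\ (1,\nu),\ (0,\nu)\}.
\]
Its bottom edge is $\omega$, and its left edge is $\omega'$.

By row 2 of Proposition~\ref{pr:positive} and (T2), the divisor $Z_{\omega'}$ is a level set of the character $e_3$.
Since $e_3$ is constant on $\tau$, this divisor meets the open orbit of $X_\tau$ in a non-empty level set $H$ of the same character.
The character lattice of this orbit is $\bZ e_3\oplus M_{jl}$.
By Lemma~\ref{lm:trapezoid} below, $Z_\omega$ has multiplicity at least $c$ at every point of $H$.

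By row 3, the polytope of $\psi_\omega$ is, up to sign and translation, the product $\Delta\times\Delta'$.
Here $\Delta$ is the triangle of $\cT$ containing $[m_3,m_1]$, and $\Delta'\subset M_{jl}\otimes\bR$ is the polytope of $k_{jl}$.
The divisor $X_\tau\subset X_\omega$ corresponds to the face $[m_3,m_1]\times\Delta'$.
By Lemma~\ref{lm:thin}, the polytope has height one over this face, and the opposite face is a translate of $\Delta'$.
If $w$ is a toric coordinate defining $X_\tau$, then $Z_\omega$ therefore has an equation
\[
f_0+wf_1=0.
\]
Here $f_0$ and $f_1$ are Laurent polynomials on the open orbit of $X_\tau$, and $f_1$ is a monomial times a non-zero Laurent polynomial in the characters of $M_{jl}$.
Such an $f_1$ does not vanish at a general point of $H$.
At that point, $Z_\omega$ has multiplicity at most one, which is a contradiction.

Dilating $(B,\cP)$ changes neither the functions $\psi_\omega$ nor the normal fan of $\tau$, so the same argument applies to every dilate.
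This proves Theorem~\ref{th:realize}(2).

\section{A technical lemma}\label{sc:lemma}

We use the notation of Section~\ref{sc:toric}.
The letters $x,y,z,w,u$ now denote local holomorphic coordinates.

\begin{lemma}\label{lm:trapezoid}
Let $\cX$ be a toric degeneration whose dual intersection complex has a cell
\[
\tau\cong\conv\{(0,0),\ (\mu+N\nu,0),\ (\mu,\nu),\ (0,\nu)\},\qquad \mu,\nu,N\geq1.
\]
Let $\omega$ be its bottom edge and $\omega'$ its left edge.
If a point $P$ of the open orbit of $X_\tau$ lies on $Z_{\omega'}$, then $Z_\omega$ has multiplicity at least $N$ at $P$.
\end{lemma}
\begin{proof}
Put $l:=\mu+N\nu$.
We work analytically near $P$ and modulo $t^{l+1}$.
The toric variety $U_\tau$ is
\begin{equation}\label{eq:Utau}
xy=t^\mu z^N,\qquad zw=t^\nu.
\end{equation}
By (T1), there are coordinates centered at $P$ in which $X_0=\{xy=zw=0\}$, with further coordinates $u=(u_1,\dots,u_{d-2})$ along $X_\tau$.
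The stratum $X_\omega$ has coordinates $(w,u)$, and $X_{\omega'}$ has coordinates $(x,u)$.

At a point of $X_\omega$ with $w\neq0$, we may lift $x,y$ so that $xy=t^l\Phi$.
The restriction $\Phi_\omega$ of $\Phi$ to $X_\omega$ does not depend on the lifts, since it represents the first non-trivial order of the deformation of $\{xy=0\}$.
Multiplying $x$ and $y$ by units multiplies it by a unit.
We define $\Phi_{\omega'}$ in the same way from $zw=t^\nu\Phi$.

At a general point of $X_\tau$, the family has the form \eqref{eq:Utau} in suitable coordinates.
On $X_0$ these coordinates are unit multiples of ours, because each generates the ideal of the same two components.
Hence $\Phi_\omega$ has a pole of order exactly $N$ along $X_\tau$, while $\Phi_{\omega'}$ has neither a zero nor a pole along it.
By (T2), the functions $w^N\Phi_\omega$ and $\Phi_{\omega'}$ are local equations of $Z_\omega$ and $Z_{\omega'}$ at $P$.

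Since $X_0$ is a complete intersection at $P$, the family is given by
\[
xy=U,\qquad zw=V,
\]
with $U$ and $V$ divisible by $t$.
We simplify these equations order by order in $t$.
A term $t^n(xU'+yU'')$ of $U$ is removed by replacing $x,y$ with $x-t^nU''$, $y-t^nU'$.
A term $t^nzwU'$ is replaced by $t^nVU'$.
Both operations introduce only terms of order greater than $n$, in either equation.
We treat $V$ symmetrically.
After finitely many steps we have
\[
U=\sum_{n\geq1}\alpha_n(u,t)z^n+\gamma(w,u,t),\qquad V=V_1(x,u,t)+V_2(y,u,t).
\]

Where $x\neq0$, we eliminate $y=U/x$, which is divisible by $t$.
Where $y\neq0$, we eliminate $x$ in the same way.
The lowest non-zero coefficient of $V$ cannot vanish on both $\{y=0\}$ and $\{x=0\}$.
Both lateral edges of $\tau$ have length $\nu$, so $V$ has order exactly $\nu$.
If $\overline V$ denotes its coefficient of $t^\nu$, then $\Phi_{\omega'}=\overline V(x,0,u)$.
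Thus $\beta(u):=\overline V(0,0,u)$ is not identically zero, and $\beta(0)=0$ because $P\in Z_{\omega'}$.

Where $w\neq0$, we eliminate $z=V/w$ and obtain
\[
xy=\sum_{n\geq1}\alpha_n(u,t)\,(V/w)^n+\gamma(w,u,t).
\]
Let $l'$ be the least order in $t$ among the summands on the right.
The coefficient of $t^{l'}$, restricted to $x=y=0$, is a finite sum
\begin{equation}\label{eq:leading}
\sum_{n\geq1}\overline\alpha_n(u)\,\beta(u)^nw^{-n}+\overline\gamma(w,u),
\end{equation}
where $\overline\alpha_n$ and $\overline\gamma$ are holomorphic and not all zero.
The summands involve different powers of $w$, so \eqref{eq:leading} is non-zero.
Hence $l'=l$, and \eqref{eq:leading} equals $\Phi_\omega$.
Its pole along $w=0$ has order $N$, so $\overline\alpha_n=0$ for $n>N$.
It follows that $w^N\Phi_\omega$ lies in the ideal $(\beta,w)^N$.
Both $\beta$ and $w$ vanish at $P$, and the lemma follows.
\end{proof}

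\end{document}
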